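\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumitem,hyperref}

\title{Sharp renewal rate and recurrence for the tree builder random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Ber}{{\rm Ber}}
\newcommand{\Qk}{\mathcal{Q}_\kappa}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zc}{\widehat{\mathcal{Z}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
In this paper, we study the Tree Builder Random Walk when new leaves are rare. If a leaf is attached with probability $p$ at each step, we show that the exponential tail of the first renewal time has rate $e^{-(1.043\ldots+o(1))/p}$ and that the speed is $e^{-(0.17\ldots+o(1))/p}$ as $p\to0$. Both constants are explicit. Over all leaf distributions that give a leaf with probability at least $\kappa$, the optimal rate is $e^{-\Theta(1/\kappa)}$. We then prove that the walk with leaf probabilities $n^{-\gamma}$ is recurrent for every $\gamma>0$. This disproves the conjectured phase transition at $\gamma=1/2$; the transition takes place at leaf probabilities of order $1/\log n$. Further, we show that the speed is not monotone in the leaf distribution.
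\end{abstract}
\maketitle

\section{Introduction}

The Tree Builder Random Walk (TBRW) moves on a tree and attaches random numbers of leaves to the vertices it visits. It is ballistic as soon as each step has probability at least $\kappa>0$ of producing a leaf \cite{FIORR21,IRVZ22}. Ribeiro \cite{R23} constructed a renewal structure for it and proved a stretched exponential tail bound for the first renewal time. Alves and Ribeiro \cite{AR26} improved this to an exponential bound, and deduced that the speed in the Bernoulli case is analytic on $(0,1]$.

In both results the rate is an unspecified function of $\kappa$. The main contribution of this paper is to find its order on the logarithmic scale, with the exact constant in the Bernoulli case. The same estimates give the asymptotics of the speed and settle the question of recurrence for polynomially decaying leaf probabilities.

\subsection{The Tree Builder Random Walk (TBRW)}
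Let $T_0$ be a finite tree with root $o$ and at least one edge, and let $X_0$ be one of its vertices. At step $n\ge1$ we attach $\xi_n$ leaves to $X_{n-1}$, call the resulting tree $T_n$, and choose $X_n$ uniformly among the neighbors of $X_{n-1}$ in $T_n$. The {\it leaf process} $\{\xi_n\}_n$ takes values in $\mathbb N=\{0,1,\dots\}$ and is always independent.

\subsubsection{Notation and Conventions}
The {\it level} $|y|$ of a vertex is its distance from $o$, and $D_n=|X_n|$. Trees grow downwards. We write $P_Q$ for the law of the process with i.i.d.\ $\xi_n\sim Q$, started from the non-root end of a single edge. If $Q=\Ber(p)$ we write $P_p$ and speak of the $p$-TBRW. We put
$$
\Qk=\{Q: Q(\{1,2,\dots\})\ge\kappa\},\qquad \beta(p)=P_p(H_o=\infty),
$$
where $H_o$ is the hitting time of $o$. The letters $c,C$ denote positive constants that do not depend on $p$, $\kappa$ or the initial state.

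\subsubsection{The Renewal Structure}
Under $P_Q$, the renewal times $\tau_1<\tau_2<\cdots$ are the times $n>0$ such that $D_s<D_n\le D_t$ for all $s<n<t$. We use two facts from \cite[Theorems 2 and 3]{R23}, valid for $Q\in\Qk$ with $\kappa>0$. The increments $\tau_{k+1}-\tau_k$, $k\ge1$, are i.i.d.\ with the law of $\tau_1$ under $P_Q(\,\cdot\,|\,H_o=\infty)$. Also, $D_n/n$ converges almost surely to a constant $v(Q)>0$, written $v(p)$ in the Bernoulli case.

\subsection{Main Results: Tail Probabilities}
Let $u=0.4776\ldots$ be the positive solution of $u^2e^{1+u}=1$, and set
\begin{equation}
\alpha_+=u+\log(1+u)\approx0.868,\qquad \alpha_-=\alpha_+-\log2\approx0.175 .
\end{equation}

\begin{theorem}[Sharp tail bounds for $\tau_1$]\label{t:tail}
There is an absolute constant $C$ such that, for every $\eps>0$ and all sufficiently small $\kappa$,
\begin{enumerate}[label=(\alph*)]
\item $P_\kappa(\tau_1>t)\le C\exp\big(-t\,e^{-(\alpha_++\alpha_-+\eps)/\kappa}\big)$ for all $t$;
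\item $P_\kappa(\tau_1>t)\ge \exp\big(-t\,e^{-(\alpha_++\alpha_--\eps)/\kappa}\big)$ for all large $t$;
\item $\sup_{Q\in\Qk}P_Q(\tau_1>t)\le C\exp\big(-t\,e^{-(2\alpha_++\eps)/\kappa}\big)$ for all $t$.
\end{enumerate}
\end{theorem}

In words, let $\lambda(\kappa)$ be the best exponential rate valid on all of $\Qk$. Theorem 1 of \cite{AR26} gives $\lambda(\kappa)>0$, and we obtain $e^{-1.74/\kappa}\le\lambda(\kappa)\le e^{-1.04/\kappa}$ for small $\kappa$. For Bernoulli leaves the upper and lower constants agree.

\subsection{Main Results: The Speed}
The two constants have separate meanings.

\begin{theorem}[Escape probability and speed]\label{t:speed}
We have
$$
\lim_{p\to0}p\log\beta(p)=-\alpha_+,\qquad \lim_{p\to0}p\log v(p)=-\alpha_- .
$$
\end{theorem}

Simulations in \cite{R23} suggested that $v'(0)$ might vanish. Theorem \ref{t:speed} shows that $v$ vanishes faster than any power of $p$, so the analyticity proved in \cite{AR26} does not extend to $p=0$. It is also asked in \cite{R23} whether $v(p)$ is increasing. The corresponding statement for general leaf distributions is false.

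\begin{theorem}[More leaves can slow the walker]\label{t:mono}
For all sufficiently small $p$ there is a finitely supported $Q$ that stochastically dominates $\Ber(p)$ and satisfies $v(Q)<v(p)$.
\end{theorem}

\subsection{Main Results: Decaying Leaf Probabilities}
Engl\"ander, Iacobelli and Ribeiro \cite{EIR25} proved recurrence for $\xi_n\sim\Ber(n^{-\gamma})$ with $\gamma>1/2$. Transience for $\gamma<1/2$ is conjectured in the final section of \cite{R23} and in the open problems of \cite{EIPR25}. The next result disproves this conjecture.

\begin{theorem}[The critical decay is logarithmic]\label{t:rec}
Let $\xi_n\sim\Ber(p_n)$ with $p_n>0$, and start from any finite state.
\begin{enumerate}[label=(\alph*)]
\item If $p_n$ is nonincreasing and $\limsup p_n\log n<1/400$, then almost surely every vertex is visited infinitely often. In particular, this holds for $p_n=n^{-\gamma}$ with any $\gamma>0$.
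\item If $\liminf p_n\log n>\alpha_+$, then $D_n\to\infty$ almost surely.
\end{enumerate}
\end{theorem}

\subsection{Technical Challenges and Proof Ideas}
We close the introduction with an outline of the argument and of the tools it borrows.\\

\noindent\underline{\it Crossing numbers.} The numbers of crossings of the edges form a multitype branching process. This observation was used for the biased TBRW by Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS}, and for excited walks on trees in \cite{BS09}. We realize it with Poisson clocks, as in Rubin's construction \cite{D90}. Our new input is its behavior for small $p$. Near the type $w/p^2$ it resembles a branching random walk with Laplace transform $e^{wa^2}/(a-1)$, which is subcritical for $w$ below a value $w_*$. Climbing from type $1$ to type $w_*/p^2$ has probability about $e^{-\alpha_+/p}$. Once there, a vertex has about $e^{\alpha_-/p}$ descendants. The lower bounds use embedded Galton--Watson processes, as in \cite{B77}.\\

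\noindent\underline{\it From the branching process to the walker.} A transient walker explores only part of the branching process, and which part it explores depends on the process itself. We handle this by deleting one family of edges at a time, using a pathwise form of the couplings in \cite{R23}. The search for a renewal level by repeated attempts follows \cite{SZ99,AR26}.

\section{The Branching Structure}\label{s:br}

\subsection{Clocks and Marks}
Give each end of each edge a rate one Poisson process, its {\it clock}, and a sequence of {\it marks} with law $Q$, all independent. The clock at the end $y$ of an edge $e$ starts when $e$ is created, and it runs only while the walker is at $y$. The time spent at $y$ is the {\it local time} of $y$. The walker leaves $y$ through the edge whose clock rings first. When it arrives at $y$ through $e$, it reads the next mark of that end and attaches that many leaves to $y$. The new edges are the {\it daughters} of $e$. One extra mark is read at time $0$.

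By lack of memory, the sequence of jumps is a TBRW with leaf distribution $Q$. The {\it family} of $e$ consists of $e$, its daughters, their daughters, and so on. We label potential edges by their genealogy, so that all clocks and marks can be sampled in advance.

\begin{lemma}[Restriction]\label{l:res}
Lower some of the marks, and prune some subtrees of $T_0$ that do not contain $X_0$. Discard the families of all edges lost in this way, and call the walk driven by the remaining clocks and marks the reduced walk. Then the jumps of the original walk along retained edges form an initial segment of the reduced walk, with the same local times. This segment is the whole reduced walk, unless the original walk eventually uses discarded edges only.
\end{lemma}
\begin{proof}
Discarded edges form entire subtrees hanging from retained vertices. A walker that leaves a retained vertex $y$ through a discarded edge is therefore back at $y$ before its next retained jump, if there is one. Meanwhile no retained edge is created, no retained clock rings, and no other retained vertex gains local time. So the next retained jump is made by the first retained clock to ring at $y$, as in the reduced walk. The lemma follows by induction.
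\end{proof}

If the law of $\xi_n$ depends on $n$, we replace the marks by uniform variables and read each one through the quantile function of the current law. Since Lemma \ref{l:res} is pathwise, it compares such a walk with the $q$-TBRW whenever all the laws dominate $\Ber(q)$, or are all dominated by it.

\subsection{The Process of Crossing Numbers}
Let $Q=\Ber(p)$ and let $y$ be a vertex created by the walker. Write $C_y$ for the total number of jumps to $y$ from its father. Each such jump starts an {\it excursion below $y$}, which lasts until the walker returns to the father. These excursions are determined by $\omega_y$, the collection formed by the clock and marks at the lower end of the edge above $y$, and those of all potential edges below $y$. Note that $\omega_y$ is independent of everything that happens until $y$ is created.

Let $V_0=0$ and let $V_1<V_2<\cdots$ be the rings of the clock just mentioned. If $y$ has {\it type} $n$, its children are those it would acquire before local time $V_n$ if every jump to a child were followed by a return. Thus each of the times $V_0,\dots,V_{n-1}$, and each ring at $y$ of a child's clock before $V_n$, produces a child with probability $p$. The type of a child $z$ is the number of rings of its clock at $y$ before $V_n$. Iterating with $\omega_z$ defines a multitype branching process $\Z_y(n)$, which is increasing in $n$ and in the marks.

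By induction on the generation, every vertex created during the first $n$ excursions below $y$ belongs to $\Z_y(n)$, and the number of times it is entered from its father is at most its type. If these excursions are all completed, they build exactly $\Z_y(n)$ and equality holds. Hence they are all finite if and only if $\Z_y(n)$ is finite. We put
$$
\phi(n)=P(\Z_y(n)\text{ is infinite}),\qquad\text{so that}\qquad \beta(p)=\phi(1).
$$

We need two variants. Given a cap $n_0$, the {\it capped process} $\Zc_y$ starts from type $n_0$ and replaces each type by its minimum with $n_0$ before generating children. If $C_x\le n_0$ for all $x$ on the path from $y$ to a descendant $z$, then $z\in\Zc_y$ and its type is at least $C_z$.

We can also run the construction at the upper end of the edge above $y$. For this we treat the father as a new vertex that sees only the family of this edge, and add a dummy mark for the time $V_0$. This gives processes $\Z'_y(n)$ and $\Zc'_y$ with the same laws as before. If $C_y<n$, the upper clock has rung fewer than $n$ times. In that case the family of the edge lies in $\Z_y(n)\cup\Z'_y(n)$, and the types bound the crossing numbers.

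\subsection{The Main Estimates}
For $w\ge0$ and $a>1$ let
$$
m(w,a)=\frac{e^{wa^2}}{a-1},\qquad \psi(a)=\frac{\log(a-1)}{a^2}.
$$
Then $m(w,a)<1$ if and only if $w<\psi(a)$. The function $\psi$ vanishes at $2$ and at infinity. Its only critical point is $a_*=1+1/u$, where it takes the value $w_*=u/(2a_*)\approx0.077$. For $0<w<w_*$, the equation $m(w,a)=1$ thus has two roots $2<a_-(w)<a_+(w)$. Since $\log(1-1/a)-a^{-1}\log(a-1)$ is a primitive of $\psi$,
\begin{equation}\label{e:int}
\int_0^{w_*}a_+=a_*w_*+\int_{a_*}^\infty\psi=\alpha_+,\qquad
\int_0^{w_*}a_-=a_*w_*-\int_2^{a_*}\psi=\alpha_- .
\end{equation}

\begin{proposition}[Upper bounds]\label{p:up}
Fix $0<w_0<w_*$, $\rho<1$ and a continuous $a:[0,w_0]\to(1,\infty)$ such that $m(w,a(w))<\rho$ on $[0,w_0]$. Put $a(w)=a(w_0)$ for $w>w_0$, and
$$
n_0=\lfloor w_0/p^2\rfloor,\qquad f(n)=\exp\Big(\frac1p\int_0^{p^2n}a\Big).
$$
For small $p$ and all $k\ge0$, $n\le n_0$:
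\begin{enumerate}[label=(\alph*)]
\item generation $k$ of $\Zc$ has expected size at most $\rho^kf(n_0)$;
\item $\Z(n)$ reaches generation $k$ with probability at most $f(n)/f(n_0)+\rho^kf(n)$.
\end{enumerate}
\end{proposition}

Any continuous $a$ strictly between $a_-$ and $a_+$ is allowed, for a suitable $\rho$.

\begin{proposition}[Lower bounds]\label{p:low}
As $p\to0$:
\begin{enumerate}[label=(\alph*)]
\item $\liminf\phi(\lfloor w/p^2\rfloor)>0$ if $w>w_*$;
\item $\liminf p\log\phi(1\vee\lfloor w/p^2\rfloor)\ge-\int_w^{w_*}a_+$ if $0\le w<w_*$;
\item $\liminf P\big(|\Z(\lfloor w/p^2\rfloor)|\ge e^{b/p}\big)>0$ if $0<w<w_*$ and $b<\int_0^wa_-$.
\end{enumerate}
\end{proposition}

Their proofs occupy the next two subsections. The first limit in Theorem \ref{t:speed} follows at once. Indeed, Proposition \ref{p:up}(b) gives $\phi(1)\le f(1)/f(n_0)$, and by \eqref{e:int} we can make $\int_0^{w_0}a$ arbitrarily close to $\alpha_+$. Together with Proposition \ref{p:low}(b) for $w=0$, this yields
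\begin{equation}\label{e:beta}
\beta(p)=e^{-(\alpha_++o(1))/p}.
\end{equation}

\subsection{Proof of Proposition \ref{p:up}}
Let $n_1,n_2,\dots$ be the types of the children of a vertex of type $n$, and let $Mf(n)=E\sum_if(n_i)$. Let $N$ be an independent rate one Poisson process and $\bar f(s)=Ef(N(s))$.

Consider a child born $s$ units of local time before $V_n$. Let $h(s)$ be the expected sum of $f$ over this child and the siblings that belong to its family. Then $h(s)=\bar f(s)+p\int_0^sh$, so that $p\int_0^sh=\int_0^{ps}e^r\bar f(s-r/p)\,dr$. By time reversal and optional stopping,
\begin{equation}\label{e:M}
\begin{split}
Mf(n)&=pE\sum_{i=0}^{n-1}h(V_n-V_i)=pE\sum_{i=1}^nh(V_i)\\
&=pE\int_0^{V_n}h=E\int_0^{pV_n}e^r\bar f(V_n-r/p)\,dr .
\end{split}
\end{equation}
For $r\le pV_n$ put $Y_r=p\,(N(V_n-r/p)-n)$, and put $Y_r=-r$ otherwise. Then
$$
\frac{Mf(n)}{f(n)}=\int_0^\infty e^r\,E\Big[\exp\Big(\int_0^{Y_r}a(p^2n+py)\,dy\Big);\,r\le pV_n\Big]dr .
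$$
Let $p\to0$ and $p^2n\to w\in[0,w_0]$. Then $Y_r+r$ converges in law to a centered Gaussian with variance $2w$. Moreover, for each fixed $b>0$,
$$
E[e^{bY_r};\,r\le pV_n]\le e^{-br}\big(1-(e^{bp}-1)^2\big)^{-n}\le Ce^{-br}.
$$
Since $a$ is bounded and $\min a>1$, this gives uniform integrability and an integrable majorant in $r$. Therefore
$$
\limsup\frac{Mf(n)}{f(n)}\le\int_0^\infty e^{r-a(w)r+wa(w)^2}dr=m(w,a(w)).
$$
By compactness, $Mf\le\rho f$ on $\{0,\dots,n_0\}$ for small $p$.

Part (a) follows because $f\ge1$ and capping only lowers $f$. For (b), stop each line of descent at its first type above $n_0$. The expected sum of $f$ over stopped vertices is at most $f(n)$, so such a vertex exists with probability at most $f(n)/f(n_0)$. The expected sum over unstopped vertices of generation $k$ is at most $\rho^kf(n)$. \qed

\subsection{Proof of Proposition \ref{p:low}}
\noindent\underline{\it Step 1. Blocks.} Fix $K$ and call a child {\it early} if it is born before local time $K/p$. The number of early children is dominated by a rate one Yule process at time $K$, started from two individuals. So the number of descendants in generation $k$ that are reached through early children has second moment at most some $B=B(K,k)$.

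Given $V_n$, the points $V_1,\dots,V_{n-1}$ are the order statistics of a uniform sample on $[0,V_n]$. Hence children are born at local time $r/p<V_n$ with intensity at least $\frac{n-1}{V_n}e^rdr$, and such a child has type $N(V_n-r/p)$. Let $p\to0$ and $p^2n\to w>0$. Then the intensity of the displacements $p(n_i-n)$ of early children dominates a measure that converges weakly to $\nu_K$. Here $\nu_K$ is the image of $e^r\mathbf 1_{[0,K]}(r)dr\otimes\mathcal N(0,2w)$ under $(r,z)\mapsto z-r$. As $K\to\infty$ it increases to a measure $\nu$ with $\int e^{ax}\nu(dx)=m(w,a)$.

Fix $a>1$ and put $x=\partial_a\log m(w,a)$. Exponential tilting and the central limit theorem give
$$
\nu^{*k}((kx,\infty))\ge m(w,a)^ke^{-akx-O(\sqrt k)}.
$$
Let $Y$ count the descendants in generation $k$, reached through early children, whose type is at least $n+\lceil kx/p\rceil$. Fatou's lemma and induction on $k$ give $\liminf EY\ge\nu_K^{*k}((kx,\infty))$ along every sequence as above. So, given $\eps>0$, we can choose $k$, then $K$, then an open interval $J\ni w$, such that for small $p$ and $p^2n\in J$,
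\begin{equation}\label{e:Y}
EY\ge\mu_0:=2\,m(w,a)^ke^{-akx-\eps k},\qquad EY^2\le B .
\end{equation}
Consequently
\begin{equation}\label{e:Y2}
1-E(1-y)^Y\ge\mu_0y-By^2/2\ge\mu_0y/2\qquad\text{for }0\le y\le \mu_0/B .
\end{equation}

\noindent\underline{\it Step 2. Part (a).} If $w>w_*$, let $a$ minimize $m(w,\cdot)$. Then $x=0$ and $m(w,a)>1$, so $\mu_0\ge2$ for small $\eps$. By monotonicity in the type, $\Z(n)$ contains a Galton--Watson process with offspring $Y$. By \eqref{e:Y2}, it survives with probability at least $\mu_0/B$.\\

\noindent\underline{\it Step 3. Chaining the blocks.} Let $g:\mathbb N\to[0,1]$ be nondecreasing and satisfy $g(n)\ge1-E\prod_i(1-g(n_i))$. For $0<w<w_*$ take $a=a_\pm(w)$. Then $m(w,a)=1$, and $\pm x>0$ by strict convexity of $\log m(w,\cdot)$. Put $d=kx$, and use \eqref{e:Y} with $\eps|x|$ in place of $\eps$. Iterating the inequality for $g$ over $k$ generations and applying \eqref{e:Y2}, we get
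$$
g(n)\ge e^{-a_\pm(w)d-\eps|d|}\min\{g(n+\lceil d/p\rceil),\eta\}\qquad\text{for }p^2n\in J,
$$
with $\eta>0$ independent of $p$ and $g$.

Cover an interval $[w_1,w_2]\subset(0,w_*)$ by finitely many such $J$, on each of which $a_\pm$ varies by at most $\eps$, and take the smallest $\eta$. One application of the last display moves $p^2n$ by $(1+o(1))pd$. The prefactors are below one for the sign $+$ and above one for the sign $-$. Multiplying them across the interval, we obtain for small $p$
\begin{align}
g(\lfloor w_1/p^2\rfloor)&\ge \exp\Big(-\frac1p\int_{w_1}^{w_2}(a_++3\eps)\Big)\min\{g(\lfloor w_2/p^2\rfloor),\eta\},\label{e:plus}\\
g(\lfloor w_2/p^2\rfloor)&\ge\min\Big\{\eta,\ g(0)\exp\Big(\frac1p\int_{w_1}^{w_2}(a_--3\eps)\Big)\Big\}.\label{e:minus}
\end{align}

\noindent\underline{\it Step 4. Part (b).} Let $1\le j\le1/p$ and consider a vertex of type $j^2$. With probability at least $cpj$, one of the times $V_0,\dots,V_{j-1}$ produces a child. The type of the first such child dominates $N(V_{j^2}-V_{j-1})$, which is at least $(j+1)^2$ with probability bounded below, by the central limit theorem. Thus $\phi(j^2)\ge cpj\,\phi((j+1)^2)$. For $0\le w'<w''<1$ this gives
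$$
\phi(1\vee\lfloor w'/p^2\rfloor)\ge\exp\Big(\frac1p\int_{\sqrt{w'}}^{\sqrt{w''}}\log(cs)\,ds-o(1/p)\Big)\phi(\lfloor w''/p^2\rfloor).
$$
The integral tends to zero with $w''-w'$. We use this bound on a short interval around $w_*$ and, if $w=0$, on a short interval starting at $0$. On the remaining interval we use \eqref{e:plus} with $g=\phi$. Part (a) then proves (b).\\

\noindent\underline{\it Step 5. Part (c).} Take $b<b'<\int_0^wa_-$ with $b'>0$, and put $g(n)=1-E(1-e^{-b'/p})^{|\Z(n)|}$. This function satisfies the hypotheses of Step 3, and $g(0)=e^{-b'/p}$. By \eqref{e:minus} with $w_2=w$ and with $w_1,\eps$ small, $g(\lfloor w/p^2\rfloor)\ge\eta$. Since $g(n)\le P(|\Z(n)|\ge e^{b/p})+e^{(b-b')/p}$, part (c) follows. \qed

\section{Uniform Tail Bounds for $\tau_1$: Proof of Theorem \ref{t:tail}(c)}
In this section $\kappa$ is small and $\beta=\beta(\kappa)$. Let $S_r$ be the first time that $D_n=D_0+r$, and let $G_k$ be the total number of jumps from level $k-1$ to level $k$. We will need two auxiliary results.

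\begin{lemma}\label{l:unif}
There are absolute constants $C_0,c_0>0$ with the following property. Put $\ell=\lceil C_0\kappa^{-2}\rceil$ and $\theta_0=c_0\beta/\ell$. For every finite initial state and every leaf process with $P(\xi_n\ge1)\ge\kappa$ for all $n$:
\begin{enumerate}[label=(\alph*)]
\item $P(G_k>j)\le(1-\beta)^j$;
\item $P(\min_nD_n\le D_0-r)\le10^{-\lfloor r/\ell\rfloor}\le10e^{-r/\ell}$;
\item $Ee^{\theta_0S_r}\le e^{1+r/\ell}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:level}
If $c_0$ is small enough, then $E_Q\exp(\theta_0D_{\tau_1})\le3$ for all $Q\in\Qk$.
\end{lemma}

We first derive the uniform bound from them.

\begin{proof}[Proof of Theorem \ref{t:tail}(c)]
If $D_{\tau_1}\le r+1$ then $\tau_1\le S_r$. So Lemma \ref{l:level} gives
\begin{equation}\label{e:split}
P_Q(\tau_1>t)\le3e^{-\theta_0r}+P_Q(S_r>t).
\end{equation}
Take $r=\lfloor\ell\theta_0t/2\rfloor$ and apply Lemma \ref{l:unif}(c). Since $\ell\theta_0\le1$,
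$$
P_Q(\tau_1>t)\le Ce^{-\ell\theta_0^2t/2}\le C\exp(-c\kappa^2\beta^2t).
$$
The result follows from \eqref{e:beta}.
\end{proof}

\subsection{Proof of Lemmas \ref{l:unif} and \ref{l:level}}
\begin{proof}[Proof of Lemma \ref{l:unif}]
(a) Restart the construction after a jump from level $k-1$ to a vertex $y$ at level $k$. Prune everything below $y$ and lower the marks to $\Ber(\kappa)$. By Lemma \ref{l:res}, the walker returns to level $k-1$ with probability at most $1-\beta$.

(b) Let $n=\lceil\kappa^{-2}\rceil$, so that $\phi(n)\ge c$ by Proposition \ref{p:low}(a). Keep only the path from $X_0$ to its ancestor at distance $2n$. Lower to $\Ber(\kappa)$ the marks that are read at $X_0$ or below it, and set all other marks to zero. Simple random walk on the path visits $X_0$ at least $n$ times before reaching the other end with probability $(1-\frac1{2n})^{n-1}\ge1/2$. Independently, one of the first $n$ excursions below $X_0$ is infinite with probability $\phi(n)$. By Lemma \ref{l:res}, the original walker reaches this ancestor with probability at most $1-c/2$. Now iterate with the strong Markov property.

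(c) Let $S$ be the exit time of $D_n$ from $(D_0-\ell,D_0+\ell)$. Between two consecutive levels there are at most $2G_k+1$ jumps. So, by (a), the expected exit time is at most $6\ell/\beta$ from every state in this interval. By the Markov property $S$ has an exponential tail on that scale, and $Ee^{2\theta_0S}\le1.1$ if $c_0$ is small. By (b),
$$
Ee^{-2(D_S-D_0)/\ell}\le0.9e^{-2}+0.1e^2<0.9 .
$$
Cauchy--Schwarz gives $Ee^{\theta_0S-(D_S-D_0)/\ell}\le1$. Thus $e^{\theta_0n-(D_n-D_0)/\ell}$ is a supermartingale along the successive exit times. Stop it when $D_n-D_0$ first equals $\ell\lceil r/\ell\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:level}]
At its first visit to a level $k\ge2$ the walker stands on a leaf. With probability $\beta_Q=P_Q(H_o=\infty)\ge\beta$ it never returns to level $k-1$, and then this visit is a renewal. Make a first attempt at $k=2$. If an attempt fails, let $k+R-1$ be the deepest level visited before the return, and make the next attempt at level $k+R$.

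A failure with $R\ge r$ requires the walker to go back $r$ levels from its first visit to level $k+r-1$. This has probability at most $10e^{-r/\ell}$. Hence, conditionally on the past,
$$
E[e^{\theta_0R};\text{ failure}]\le1-\beta_Q+C\theta_0\ell\le1-\beta_Q/2
$$
for small $c_0$. Summing over the number of failures,
$$
E_Qe^{\theta_0(D_{\tau_1}-2)}\le\sum_{i\ge0}(1-\beta_Q/2)^i\beta_Q=2. \qedhere
$$
\end{proof}

\section{The Speed: Proof of Theorem \ref{t:speed}}
In this section and the next, $Q=\Ber(p)$, and $\beta,\ell,\theta_0$ are taken with $\kappa=p$. We call $(T,x)$ a {\it bottom state} if $x$ lies at the deepest level of $T$. The lower bound on the speed comes from the following result, which we prove at the end of the section.

\begin{lemma}\label{l:time}
Fix $\eps>0$. For small $p$, every finite bottom state and every $r\ge1$,
$$
ES_r\le e^{(\alpha_-+\eps)/p}(r+1/\beta).
$$
\end{lemma}

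We also need three observations. First, by Lemma \ref{l:unif}(a) and (b), from any state
\begin{equation}\label{e:above}
E\,\#\{\text{jumps between levels at most }D_0\}\le C\ell/\beta .
\end{equation}
Second, Lemma \ref{l:unif}(c) and Jensen's inequality show that $S_r/r$ is uniformly integrable. Hence
\begin{equation}\label{e:ES}
\lim_{r\to\infty}E_pS_r/r=1/v(p).
\end{equation}
Third, for a potential vertex $y$, let $L_y$ be the least $n$ for which $\Z_y(n)$ is infinite. Let $C_y^*$ be the value of $C_y$ in the reduced walk where no leaf is ever attached to $y$; it is zero if $y$ is not created. Then $C_y^*$ is independent of $\omega_y$, and Lemma \ref{l:res} gives
\begin{equation}\label{e:min}
C_y=\min\{C_y^*,L_y\}.
\end{equation}
If $L_y$ is finite and $L_y\le C_y^*$, the walker eventually stays in the subtree of $y$.

\begin{proof}[Proof of Theorem \ref{t:speed}]
The first limit is \eqref{e:beta}. Lemma \ref{l:time} and \eqref{e:ES} give $v(p)\ge e^{-(\alpha_-+\eps)/p}$. It remains to bound $v(p)$ from above.

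Fix $0<b<\alpha_-$, choose $w_0<w_*$ with $\int_0^{w_0}a_->b$, and put $n_0=\lfloor w_0/p^2\rfloor$. Let $k=\lceil K/p\rceil$ with $K$ a large constant. By Proposition \ref{p:up}(a), $\Zc$ reaches generation $k$ with probability at most $e^{-1/p}$. By Proposition \ref{p:up}(b), applied with a cap strictly between $w_0$ and $w_*$, the probability that $\Z(n_0)$ reaches generation $k$ tends to zero. So Proposition \ref{p:low}(c) gives
$$
z:=E\big[\,|\Z(n_0)|;\ \Z(n_0)\text{ does not reach generation }k\,\big]\ge ce^{b/p}.
$$

Let $\mathcal V_r$ be the number of vertices ever created at levels at most $r$, and let $\mathcal O_r$ count those among them with $C_y\ge n_0$. Each step creates at most one vertex. Applying \eqref{e:above} at time $S_r$, and then \eqref{e:ES}, we get $\limsup_r E\mathcal V_r/r\le1/v(p)$.

Take a path from level $2$ to level $r$, and cut it into disjoint segments of $k+1$ vertices. Each segment either contains a vertex with $C_y\ge n_0$, or starts at a vertex $y$ for which $\Zc_y$ reaches generation $k$. Since $\omega_y$ is independent of the creation of $y$,
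$$
\Big\lfloor\frac{r-1}{k+1}\Big\rfloor\le E\mathcal O_r+e^{-1/p}E\mathcal V_r .
$$
Next, suppose that $C_y^*\ge n_0$ and that $\Z_y(n_0)$ does not reach generation $k$. By \eqref{e:min}, the walker builds all of $\Z_y(n_0)$. A given vertex belongs to at most $k$ such sets. By independence of $C_y^*$ and $\omega_y$,
$$
z\,E\mathcal O_r\le z\sum_{|y|\le r}P(C_y^*\ge n_0)\le k\,E\mathcal V_{r+k}.
$$
Combining the last two displays and letting $r\to\infty$,
$$
v(p)\le(k+1)\big(k/z+e^{-1/p}\big)\le e^{-(b-o(1))/p}.
$$
As $b<\alpha_-$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Proof of Lemma \ref{l:time}}
Choose $w_0$ close to $w_*$ and $a$ slightly above $a_-$. By \eqref{e:int} and Proposition \ref{p:low}(b), we can arrange that
\begin{equation}\label{e:choice}
f(n_0)\le e^{(\alpha_-+\eps/3)/p},\qquad \phi(n_0)\ge e^{-\eps/(3p)} .
\end{equation}
Identify each edge with its lower endpoint $y$, and consider only edges with $|y|\le D_0+r$. Call $y$ {\it old} if $|y|\le D_0$ or $C_y\ge n_0$, and {\it young} otherwise. Since we start from a bottom state, every edge of the initial tree is old. Let $\Sigma_{\rm old}$ and $\Sigma_{\rm young}$ be the total numbers of jumps along old and young edges. Then $S_r\le\Sigma_{\rm old}+\Sigma_{\rm young}$.\\

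\noindent\underline{\it Old edges.} After any number of finite excursions below $y$, the next $n_0$ excursions contain an infinite one with probability at least $\phi(n_0)$. To see this, prune what has been built and apply Lemma \ref{l:res}. Thus, for every $n$,
$$
E\Big\lfloor\frac{\min\{n,L_y\}}{n_0}\Big\rfloor\le\sum_{1\le j\le n/n_0}P(L_y>(j-1)n_0)\le\frac{P(L_y\le n)}{\phi(n_0)} .
$$
The events $\{L_y\le C_y^*\}$, for $y$ in a given level $k>D_0$, are disjoint. By \eqref{e:min} and independence,
$$
\sum_{|y|=k}E\lfloor C_y/n_0\rfloor\le1/\phi(n_0).
$$
An old edge at such a level is crossed at most $2C_y\le4n_0\lfloor C_y/n_0\rfloor$ times. Together with \eqref{e:above}, this gives
\begin{equation}\label{e:old}
E\Sigma_{\rm old}\le C\ell/\beta+4rn_0/\phi(n_0).
\end{equation}

\noindent\underline{\it Young edges.} A daughter is never at a higher position in the tree than her mother. So, following mothers, each young edge is linked through young edges to a young edge $z$ that is either a daughter of an old edge or was created at time $0$. The edges linked to $z$ in this way lie in $\Zc_z\cup\Zc'_z$, and their types bound their crossing numbers. They are therefore crossed at most $W_z$ times in total, where $W_z$ is twice the sum of the types in $\Zc_z\cup\Zc_z'$. By Proposition \ref{p:up}(a),
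$$
EW_z\le W:=4n_0f(n_0)/(1-\rho).
$$

Let $\sigma$ be a potential arrival, specified by an edge $e$, one of its ends and an index. Write $\xi_\sigma$ for its mark and $z(\sigma)$ for the edge it would create. Let $A_\sigma$ be the event that $\sigma$ takes place and $e$ is old. Let $A_\sigma^0$ be the same event for the walk with $\xi_\sigma$ set to zero. Lemma \ref{l:res} gives $A_\sigma\subset A^0_\sigma$. The two events coincide on $\{\xi_\sigma=0\}$, and $A^0_\sigma$, $\xi_\sigma$, $W_{z(\sigma)}$ are independent. Therefore
$$
E[\xi_\sigma W_{z(\sigma)};A_\sigma]\le pW\,P(A_\sigma^0)\le\frac{pW}{1-p}\,P(A_\sigma).
$$
Sum over $\sigma$ and add the contribution of time $0$. For $p\le1/2$ we obtain $E\Sigma_{\rm young}\le W(1+E\Sigma_{\rm old})$. Since $\ell$ and $n_0$ are polynomial in $1/p$, the lemma follows from \eqref{e:choice} and \eqref{e:old}. \qed

\section{The Sharp Rate: Proof of Theorem \ref{t:tail}(a) and (b)}
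The idea is that a renewal requires about $1/\beta$ levels, each of which takes time about $1/v(p)$. We write $p$ for $\kappa$.

\begin{proof}[Proof of Theorem \ref{t:tail}(a)]
Put
$$
r=\lceil1/\beta\rceil,\qquad A=\lceil4re^{(\alpha_-+\eps)/p}\rceil,\qquad \theta=1/(10A).
$$
By Lemma \ref{l:time}, $P(S_r>A)\le1/2$ from every bottom state. We will show that, from every bottom state,
\begin{equation}\label{e:mgf}
Ee^{\theta S_r}\le10 .
\end{equation}

Run the walk in rounds. If $S_r\le A$, the round succeeds and ends at time $S_r$; put $R'=0$. Otherwise it fails, and it continues after time $A$ for the additional time $R'$ needed to reach a new level. Either way the round ends in a bottom state, and its length $R$ is at most $A+R'$.

After a failure, the new level is $\Gamma=1+\max_{n\le A}D_n-D_A$ levels below the walker. If $\Gamma>j$, the walker has gone back $j$ levels after one of the times $S_0,\dots,S_{r-1}$. So $P(\Gamma>j,\text{ failure})\le10re^{-j/\ell}$. By Lemma \ref{l:unif}(c) and Jensen's inequality,
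$$
Ee^{\theta_0R'/2}\le1+E[e^{1/2+\Gamma/(2\ell)};\text{ failure}]\le Cr .
$$
We have $\theta/\theta_0\le C\ell e^{-\alpha_-/p}$ and $\log r=O(1/p)$. Another application of Jensen's inequality gives $Ee^{2\theta R'}\le(Cr)^{4\theta/\theta_0}=1+o(1)$. Hence $Ee^{2\theta R}\le3/2$ for small $p$, and Cauchy--Schwarz gives $E[e^{\theta R};\text{ failure}]\le\sqrt{3/4}$. The time $S_r$ occurs no later than the end of the first successful round. Thus
$$
Ee^{\theta S_r}\le e^{1/10}\big/\big(1-\sqrt{3/4}\big)\le10,
$$
which is \eqref{e:mgf}.

At time $S_r$ the walk is again in a bottom state, so $E_pe^{\theta S_{jr}}\le10^j$. Apply \eqref{e:split} with $jr$ in place of $r$, where $j=\lfloor\theta t/5\rfloor$. Since $\theta_0r\ge c_0/\ell$,
$$
P_p(\tau_1>t)\le3e^{-c_0j/\ell}+e^{-\theta t/2}\le Ce^{-c\theta t/\ell}.
$$
By \eqref{e:beta}, $c\theta/\ell=e^{-(\alpha_++\alpha_-+\eps+o(1))/p}$. As $\eps$ is arbitrary, (a) follows.
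\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tail}(b)]
Let $\mu=E_p[\tau_1\,|\,H_o=\infty]$. By the renewal structure, $D_{\tau_k}/k\to v(p)\mu$ almost surely, so the renewal levels have density $1/(v(p)\mu)$. On the other hand, each level $k\ge2$ is a renewal level with probability $\beta$. Bounded convergence and Theorem \ref{t:speed} give
$$
\mu=\frac1{v(p)\beta}=e^{(\alpha_++\alpha_-+o(1))/p}.
$$

Let $F_s$ be the following event about the first $s$ steps. The walker avoids $o$, and it reaches a new level at time $s$. Moreover, after each first visit to a level at a time in $(0,s)$, it has gone back above that level by time $s$. Then $\{\tau_1=s,H_o=\infty\}$ is the intersection of $F_s$ with the event that the father of $X_s$ is never visited again. Hence $P_p(F_s)=P_p(\tau_1=s\,|\,H_o=\infty)$.

There is some $s\ge\mu/2$ with $P_p(F_s)\ge s^{-3}$, because otherwise $\mu\le\mu/2+\sum_s s^{-2}$, which is false for small $p$. Given $F_s$, with probability at least $(1-p)^2/(s+1)$ the walker next jumps to the father of $X_s$ and straight back, attaching no leaves. This destroys the renewal at time $s$ and leaves the walker on a leaf at the deepest level. The same pattern can then be repeated below that leaf. Therefore
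$$
P_p(\tau_1>j(s+2))\ge\Big(\frac{(1-p)^2}{s^3(s+1)}\Big)^j\ge s^{-5j}\qquad\text{for all }j\ge1 .
$$
For large $t$ this gives $P_p(\tau_1>t)\ge\exp(-Ct\,\mu^{-1}\log\mu)$, which proves (b).
\end{proof}

\section{Decaying Leaf Probabilities: Proof of Theorem \ref{t:rec}}
\begin{proof}[Proof of Theorem \ref{t:rec}(a)]
Put $q=2^{-i}$, $t_i=\#\{n:p_n>q\}$ and $\Lambda=e^{1/(200q)}$. Then $t_i\to\infty$. For large $i$, the hypothesis gives $t_{i+1}\le\Lambda$ and $|T_{t_i}|\le\Lambda$. We use Proposition \ref{p:up} for the parameter $q$, with $w_0=1/20$, $a\equiv3$ and $\rho=4/5$. This is allowed because $e^{9/20}/2<4/5$. Here $n_0=\lfloor1/(20q^2)\rfloor$ and $f(n)=e^{3qn}$.\\

\noindent\underline{\it Step 1. The tree stays shallow.} Consider the window of steps $t_i<n\le t_{i+1}$, in which $q/2<p_n\le q$, and restart the construction at time $t_i$. Call a vertex $y$ created in this window {\it bad} if one of the following holds:
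\begin{enumerate}
\item $y$ has at most $\Lambda$ children in the process $\Z_y(n_0)$ with parameter $q/2$;
\item the process $\Zc_y$ with parameter $q$ reaches generation $1/q$.
\end{enumerate}
In (1), the degree of $y$ as a function of local time dominates a Yule process of rate $q/2$. At time $n_0/2$ this process is geometric with parameter $e^{-qn_0/4}$. Also $P(V_{n_0}\le n_0/2)\le e^{-cn_0}$. At most $\Lambda$ vertices are created in the window, and $\omega_y$ is independent of the past when $y$ is created. So a bad vertex exists with probability at most
$$
\Lambda\Big((\Lambda+1)e^{-qn_0/4}+e^{-cn_0}+(4/5)^{1/q}e^{3/(20q)}\Big)\le Ce^{-c/q}.
$$
Here we used $1/100<1/80$ and $1/200+3/20<\log(5/4)$.

Suppose that no vertex is bad. Then no new vertex is entered from its father more than $n_0$ times during the window. Otherwise, by Lemma \ref{l:res}, its first $n_0$ excursions would have created more than $\Lambda$ leaves. Hence the descendants that a new vertex $y$ acquires in the window all lie in $\Zc_y$, and the height of the tree grows by at most $1/q=2^i$. By Borel--Cantelli, almost surely the height of $T_{t_i}$ is at most $2/q$ for all large $i$.\\

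\noindent\underline{\it Step 2. The walker returns.} Condition on the state at time $t_i$, and assume that $T=T_{t_i}$ has height at most $2/q$. From now on $p_n\le q$. By Lemma \ref{l:res}, it suffices to show that the $q$-TBRW started from this state hits $o$ with probability tending to one.

First set all marks to zero, which gives simple random walk on $T$, and stop it at $o$. Its expected number of steps is at most $4\Lambda/q$. Its local time at a vertex $y$ is dominated by an exponential variable with mean $|y|\le2/q$, the effective resistance between $y$ and $o$. Put $n=\lfloor n_0/2\rfloor$. Except with probability $\Lambda e^{-qn/4}$, all these local times are at most $n/2$.

Now restore the marks. The starting mark and each arrival of the stopped walk create at most one edge $z$, and the families of these edges are independent of the stopped walk. For each such $z$, we require that its upper clock ring fewer than $n$ times in $[0,n/2]$, and that $\Z_z(n)$ and $\Z'_z(n)$ be finite. By Proposition \ref{p:up}(b), this fails with probability at most $e^{-cn}+2e^{-3qn}$.

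If all these requirements hold, Lemma \ref{l:res} shows that each $z$ is entered fewer than $n$ times before $o$ is hit. So its family is crossed only finitely often before then, and the $q$-TBRW must hit $o$. The total probability of failure is at most
$$
\Lambda e^{-qn/4}+(1+4\Lambda/q)(e^{-cn}+2e^{-3qn}).
$$
This tends to zero, because $qn/4=1/(160q)+o(1)$.

Thus $o$ is visited after time $t_i$ with probability tending to one, and so it is visited infinitely often almost surely. The dynamics do not depend on the choice of root. We can therefore restart at any time with any vertex as the root, which proves (a).
\end{proof}

The model in \cite{EIPR25} has a loop at the root. The proof that $o$ is visited infinitely often applies to it unchanged: Step 1 only looks below new vertices, and Step 2 stops at $o$.

\begin{proof}[Proof of Theorem \ref{t:rec}(b)]
Fix $\alpha_+<b<\liminf p_n\log n$. For large $i$ we have $p_n\ge\kappa:=b/\log2^{i+1}$ on the window $2^i\le n\le2^{i+1}$. Lemma \ref{l:unif} applies to events in this window, since we may modify the leaf process afterwards. Here $\ell=O(i^2)$, and \eqref{e:beta} gives $\theta_02^i\ge2^{\delta i}$ for some $\delta>0$.

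By Lemma \ref{l:unif}(c), the walker reaches level $D_{2^i}+i^5$ during the window, except with probability $\exp(1+i^5-2^{\delta i})$. By Lemma \ref{l:unif}(b), it never goes back $i^4$ levels during the window, except with probability $C2^ie^{-ci^2}$. Both bounds are summable. So, for all large $i$, we have $D_{2^{i+1}}\ge D_{2^i}+i^5-i^4$, and $D_n\ge D_{2^i}-i^4$ throughout the window. Hence $D_n\to\infty$.
\end{proof}

\section{A Counter-example: Proof of Theorem \ref{t:mono}}
A vertex with a very large number of leaves traps the walker, because it enters each leaf only once and a single excursion rarely goes far. To use this, put $s=e^{-\alpha_+/(2p)}$ and
$$
Q=(1-s)\Ber(p)+s\,\delta_B,
$$
where $B$ is large. This distribution dominates $\Ber(p)$ and belongs to $\mathcal Q_p$. Let $y_i$ be the vertex that receives the $i$th batch of $B$ leaves, and let $\Delta_i$ be the number of steps in the {\it gap} from that batch to the next. The $\Delta_i$ are i.i.d.\ geometric with mean $1/s$. Thus $|y_j|/j\to v(Q)/s$, and $|y_{i+1}|-|y_i|\le\Delta_i$.

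Call the $i$th gap {\it spoiled} if during it the walker jumps from $y_i$ to a vertex it has already visited. At each departure from $y_i$, this has conditional probability at most the number of visits to $y_i$ so far, divided by $B$. By Lemma \ref{l:unif}(a), the number of visits to a level has second moment at most some $C_p$, whatever the value of $B$. So the expected number of spoiled gaps starting at a given level is at most $C_p/B$. With probability tending to one, the first $j$ batches lie at levels at most $2j/s$. By Cauchy--Schwarz, spoiled gaps contribute at most $C_p'jB^{-1/2}+o(j)$ to $E|y_j|$.

Given $\Delta_i$, the walk during the gap is a $p$-TBRW. Fix $\eps>0$, and let $k=\lceil K/p\rceil$ with $K$ large. By Proposition \ref{p:up}(b), the first excursion below a new leaf reaches generation $k$ with probability at most $2e^{-(\alpha_+-\eps)/p}$. In an unspoiled gap, $|y_{i+1}|-|y_i|\le k$ unless one of at most $\Delta_i$ such excursions does so. Each unspoiled gap therefore contributes at most
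$$
k+2e^{-(\alpha_+-\eps)/p}E\Delta_i^2\le k+4e^{\eps/p}
$$
to the expectation. By Fatou's lemma, $v(Q)\le s\,(k+4e^{\eps/p}+1)$ for large $B$. Since $\alpha_+/2>\alpha_-$, Theorem \ref{t:speed} shows that this is less than $v(p)$ when $\eps$ and $p$ are small. \qed

\section{Final Comments}
We end with three questions that our results leave open.

\subsubsection*{The uniform constant.} Theorem \ref{t:tail} places $\kappa\log(1/\lambda(\kappa))$ asymptotically between $\alpha_++\alpha_-$ and $2\alpha_+$. We expect that Bernoulli leaves are asymptotically the worst case, but we have not proved it. By Theorem \ref{t:mono}, it cannot be obtained by comparing speeds alone.

\subsubsection*{The critical constant.} For $p_n=b/\log n$, Theorem \ref{t:rec} gives recurrence if $b<1/400$ and transience if $b>\alpha_+$. We did not optimize the first constant, and we do not know whether there is a single threshold in between.

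\subsubsection*{Speed in the Bernoulli case.} Theorem \ref{t:speed} implies that $v(p)<v((1+\eps)p)$ for each $\eps>0$ and all small $p$. Whether $v$ is increasing on $(0,1]$ remains open.

\end{document}
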